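\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{The convex hull of quadratic constraints over an arbitrary polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact convex hulls of small substructures are a basic source of relaxations for non-convex quadratically constrained quadratic programs. Santana and Dey proved that the convex hull of one quadratic equation intersected with a bounded polyhedron is second-order cone representable. We extend this to every polyhedron, without taking closures, and to every Boolean combination of constraints with proportional quadratic parts. We also prove a converse. The solution set of a system of quadratic equations has a representable convex hull over all regions given by strict and non-strict linear inequalities if and only if it is a finite union of quadrics in affine subspaces. Moreover, any two linearly independent quadratic forms give a non-representable hull over some closed polyhedron. Finally, the joint graph of two quadratic functions over a polytope has a representable convex hull. The case of two general quadratic equations over a polytope remains open.
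\end{abstract}

\section{Introduction}

In a quadratically constrained quadratic program (QCQP), a quadratic function is minimized subject to quadratic equations and inequalities. Global solvers for such problems rely on convex relaxations. A natural way to build one is to select a few quadratic constraints, together with the linear constraints, and to compute the convex hull of the set that they define.

Several such hulls are known. Y{\i}ld{\i}ran \cite{Yildiran} described the convex hull of two strict quadratic inequalities. Related results appear in \cite{BurerKK,ModaresiVielma}, and three inequalities are treated under further hypotheses in \cite{DeyMunozSerrano}. These results do not allow an arbitrary additional polyhedron. Other work exploits special structure, such as rank-one matrices with side constraints \cite{DeyKocukSantana}, sparsity over a box \cite{DeyKhajavirad}, or a bilinear constraint on a quadrant of the plane \cite{ZhangOuyangYang}.

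It is of particular interest to know when a hull is second-order cone representable (SOCr). Fawzi \cite{Fawzi} proved that the cone of $3\times3$ positive semidefinite matrices is not SOCr, and Averkov \cite{Averkov} turned his argument into a general obstruction. On the positive side, Scheiderer proved that closed convex semialgebraic sets in the plane are SOCr \cite{ScheidererPlane}. He proved the same for closed convex hulls of one-dimensional semialgebraic sets in $\R^3$ \cite[Corollary 1.4]{ScheidererCurves}.

The work closest to ours is that of Santana and Dey \cite{SantanaDey}. Extending a result on bipartite bilinear constraints \cite{DeySantanaWang}, they proved that the convex hull of
\begin{equation}\label{eq:SD}
\{x\in\R^n \mid x^\top Qx+\alpha^\top x=g,\ x\in P\}
\end{equation}
is SOCr for every quadratic equation and every \emph{bounded} polyhedron $P$. We ask whether boundedness is needed, and which systems of several quadratic constraints have the same property.

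\section{Our results}

We write $[k]=\{1,\dots,k\}$, and $\conv$, $\cl$, $\ri$ for the convex hull, the closure and the relative interior. A set is SOCr if it is a projection of a set defined by finitely many constraints $\|Ax+b\|\le c^\top x+d$. Such a projection need not be closed. A \emph{cell} is a set defined by finitely many linear inequalities, each of which may be strict or non-strict. Polyhedra are closed, and polytopes are bounded polyhedra.

Our first result removes the only hypothesis from the theorem of \cite{SantanaDey}.

\begin{theorem}\label{thm:1}
Let $Q\in\R^{n\times n}$ be symmetric, and let
\[
f_i(x)=c_i\,x^\top Qx+\alpha_i^\top x-g_i,\qquad i\in[k],
\]
where $c_i,g_i\in\R$ and $\alpha_i\in\R^n$ are arbitrary. Let $S$ be obtained from the sets $\{x\mid f_i(x)\le0\}$ by finitely many unions, intersections and complements. Then $\conv(S)$ and $\cl\conv(S)$ are SOCr. In particular, this holds for the set \eqref{eq:SD} when $P$ is any polyhedron or any cell.
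\end{theorem}

Two difficulties arise when $P$ is unbounded. First, the hull need not be closed or generated by extreme points. For $x_1x_2=0$, $0\le x_2\le1$, it is $\{0\le x_2<1\}\cup\{(0,1)\}$. Second, applying \cite{SantanaDey} to the homogenized system may not even give the closure. The set $x_2=x_1^2$, $0\le x_1\le1$ is bounded, but its homogenization has a solution at infinity.

The next result is a converse. No system of quadratic equations behaves in this way over all cells, except those that Theorem~\ref{thm:1} already accounts for.

\begin{theorem}\label{thm:2}
Let $X\subseteq\R^n$ be the solution set of finitely many equations of degree at most two. The following are equivalent.
\begin{enumerate}
\item[(a)] $\conv(X\cap U)$ is SOCr for every cell $U$.
\item[(b)] $\conv(X\cap U)$ is SOCr for every bounded cell $U$.
\item[(c)] $X$ is a finite union of sets, each defined by linear equations and at most one quadratic equation.
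\end{enumerate}
\end{theorem}

Even without strict inequalities, the single matrix $Q$ in Theorem~\ref{thm:1} cannot be replaced by any independent pair.

\begin{theorem}\label{thm:3}
Let $Q_1,Q_2\in\R^{n\times n}$ be linearly independent symmetric matrices. There is a polyhedron $P\subseteq\R^{n+2}$ such that the convex hull of
\[
\{(x,y)\in P\mid y_1=x^\top Q_1x,\ y_2=x^\top Q_2x\}
\]
is not SOCr.
\end{theorem}

The set constructed for Theorem~\ref{thm:3} is a curve in a three-dimensional space, so its \emph{closed} convex hull is SOCr by \cite{ScheidererCurves}. The obstructions of \cite{Fawzi,Averkov} do not distinguish a convex set from its closure, so they cannot prove the theorem. We use an obstruction that does make this distinction (Lemma~\ref{lem:obstruction}); to our knowledge it is new.

For compact sets, two independent quadratic forms can sometimes be handled.

\begin{theorem}\label{thm:4}
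Let $f_1,f_2$ be quadratic functions on $\R^n$ and let $P\subseteq\R^n$ be a polytope. Then $\conv\{(x,f_1(x),f_2(x))\mid x\in P\}$ is SOCr.
\end{theorem}

This fails for three functions. By \cite[Theorem 2.1]{Averkov}, a closed convex semialgebraic set is not SOCr if it contains arbitrarily large finite sets $T$ such that every two-element subset of $T$ is the intersection of $T$ with a supporting hyperplane. This applies to the hull of the graph of $(x_1^2,x_1x_2,x_2^2)$ over $[0,1]^2$. Indeed, take the points of $T$ above the parabola $x_2=x_1^2$, and use the squares of the equations of its secants.

One case is not settled here. We do not know whether two general quadratic equations over a \emph{polytope} always have an SOCr convex hull. The hulls constructed for Theorems~\ref{thm:2} and~\ref{thm:3} are not closed, and the linear constraints in Theorem~\ref{thm:4} do not involve the values of $f_1$ and $f_2$.

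The proof of Theorem~\ref{thm:1} is constructive. It builds on the recursion over faces in \cite{SantanaDey}, where a quadric is either a union of two convex surfaces or a ruled surface. We homogenize and work with an inequality $q\le0$ on the relative interior of a polyhedral cone. There are again two cases.
\begin{enumerate}
\item The form $q$ has at most one negative eigenvalue. Then the feasible set is a union of two convex sets.
\item The form $q$ has at least two negative eigenvalues. Then the convex hull is relatively open, and every point with $q<0$ is a sum of two boundary points with $q<0$.
\end{enumerate}
In Case~2 the hull is determined by its closure, which gives an exact formula for it as a Minkowski sum. The details are in Section~\ref{sec:thm1}. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Section~\ref{sec:thm23}, and Theorem~\ref{thm:4} in Section~\ref{sec:thm4}.

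\section{Proof of Theorem~\ref{thm:1}}\label{sec:thm1}

\subsection{Convex hulls of unions and of level sets}

We collect the operations that we need. None of them requires the sets to be closed or bounded.

\begin{observation}\label{obs:basic}
Affine images, affine preimages, finite intersections and Minkowski sums of SOCr sets are SOCr \cite[Lemma 1.4]{ScheidererPlane}. Strict inequalities may also be used. For an affine function $a$, we have $a(x)>0$ if and only if $\|(2,a(x)-s)\|\le a(x)+s$ for some $s$. Likewise, $\|Mx\|<a(x)$ if and only if $\|Mx\|\le r<a(x)$ for some $r$.
\end{observation}

\begin{observation}\label{obs:union}
The convex hull of a finite union of SOCr sets is SOCr, and so is the closure of an SOCr set \cite[Proposition 1.6 and Corollary 1.9]{ScheidererPlane}. The construction for unions is due to Netzer and Sinn \cite{NetzerSinn}.
\end{observation}

The next lemma is due to Tawarmalani and Richard \cite{TawarmalaniRichard} and is also used in \cite{SantanaDey}. We include its short proof.

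\begin{lemma}\label{lem:TR}
If $U$ is convex and $f$ is continuous, then
\[
\conv(U\cap\{f=0\})=\conv(U\cap\{f\le0\})\cap\conv(U\cap\{f\ge0\}).
\]
\end{lemma}
\begin{proof}
One inclusion is clear. Let $z$ belong to the right-hand side, so $z\in U$. If $f(z)=0$ we are done, so by symmetry assume $f(z)>0$. Write $z$ as a convex combination $\sum_i\theta_iz^i$ with $z^i\in U$ and $f(z^i)\le0$. Choose $s_i\in(0,1]$ such that $w^i=z+s_i(z^i-z)$ satisfies $f(w^i)=0$. Then $w^i\in U$ and $\sum_i(\theta_i/s_i)(w^i-z)=0$. Hence $z$ is a convex combination of the $w^i$.
\end{proof}

\subsection{Reduction}\label{sec:red}

Introduce a variable $t$ for $x^\top Qx$, so that each $f_i$ becomes an affine function of $(x,t)$. Partition $\R^{n+1}$ according to the signs ($-$, $0$ or $+$) of these $k$ affine functions and of the $n+1$ coordinates. Each nonempty part $U$ is defined by linear equations and strict linear inequalities, and lies in a closed orthant. The set $S$ is the projection of the union of the sets
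\[
\{(x,t)\in U\mid x^\top Qx-t=0\}
\]
over some of the parts $U$. By Observations~\ref{obs:basic} and~\ref{obs:union} and Lemma~\ref{lem:TR}, it suffices to prove that $\conv(U\cap\{f\le0\})$ is SOCr for each part $U$ and each quadratic function $f$.

Let $F$ be the closure of $\{s(1,z)\mid s>0,\ z\in U\}$. It is a polyhedral cone, and it is pointed because it lies in an orthant. Moreover $\ri F=\{s(1,z)\mid s>0,\ z\in U\}$. Let $q$ be the quadratic form with $q(1,z)=f(z)$. Then
\[
\conv(U\cap\{f\le0\})=\{z\mid (1,z)\in\conv(\ri F\cap\{q\le0\})\}.
\]
It therefore suffices to study
\begin{equation}\label{eq:K}
K:=\conv(\ri F\cap\{q\le0\}),
\end{equation}
where $F$ is a pointed polyhedral cone and $q$ is a quadratic form.

\subsection{Recursive argument}

For a face $G$ of $F$, let $\nu(G)$ be the number of negative eigenvalues of the restriction of $q$ to $\spn G$. If $\nu(G)\le1$, we may write
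\[
q(x)=\|M_Gx\|^2-m_G(x)^2\qquad(x\in\spn G),
\]
where $M_G$ is a matrix and $m_G$ is a linear function, possibly zero.

\subsubsection{Case 1: At most one negative eigenvalue}

\begin{lemma}\label{lem:case1}
If $\nu(F)\le1$, then $K$ is SOCr.
\end{lemma}
\begin{proof}
The set $\ri F\cap\{q\le0\}$ is the union of the two sets $\{x\in\ri F\mid \|M_Fx\|\le\pm m_F(x)\}$. Apply Observations~\ref{obs:basic} and~\ref{obs:union}.
\end{proof}

\subsubsection{Case 2: At least two negative eigenvalues}

\begin{lemma}\label{lem:split}
Let $G$ be a face with $\nu(G)\ge2$, and let $x\in\ri G$ satisfy $q(x)\le0$.
\begin{enumerate}
\item[(a)] The point $x$ is the midpoint of two points of $\ri G\cap\{q<0\}$.
\item[(b)] If $q(x)<0$, then $x=x'+x''$, where $x',x''$ lie in proper faces of $G$ and $q(x'),q(x'')<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\spn G$ contains a plane on which $q$ is negative definite. This plane contains a vector $v\ne0$ that is orthogonal to $x$ with respect to $q$. Thus
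\[
q(\alpha x+\beta v)=\alpha^2q(x)+\beta^2q(v),\qquad q(v)<0.
\]
For (a), take $x\pm\varepsilon v$ with $\varepsilon>0$ small.

For (b), the identity shows that $\Pi=\spn\{x,v\}$ is a plane on which $q$ is negative definite. The cone $G\cap\Pi$ is pointed and two-dimensional, and has $x$ in its relative interior. Hence $x=x'+x''$ with nonzero points $x',x''$ on its two extreme rays. These points are not in $\ri G$, and $q$ is negative at both.
\end{proof}

For each face $G$ with $\nu(G)=1$, define
\[
O_G^{\pm}:=\{x\in\ri G\mid \|M_Gx\|<\pm m_G(x)\}.
\]
These two sets are convex, relatively open, SOCr, and closed under positive scaling. Their union is $\ri G\cap\{q<0\}$. Let $O_1,\dots,O_r$ be the nonempty sets among all the $O_G^\pm$.

\begin{lemma}\label{lem:case2}
If $\nu(F)\ge2$ and $K\neq\emptyset$, then $K=O_1+\dots+O_r$.
\end{lemma}
\begin{proof}
Put $O=\ri F\cap\{q<0\}$. By Lemma~\ref{lem:split}(a), $K=\conv(O)$. In particular $K$ is open in $\spn F$.

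We claim that every $x\in F$ with $q(x)<0$ is a sum of points of $\bigcup_jO_j$. We use induction on the dimension of the face $G$ with $x\in\ri G$. Since $q(x)<0$, we have $\nu(G)\ge1$. If $\nu(G)=1$, then $x\in O_G^+\cup O_G^-$. Otherwise Lemma~\ref{lem:split}(b) and the induction hypothesis apply. This proves the claim, and shows that $r\ge1$.

Put $C=O_1+\dots+O_r$. Each $O_j$ is closed under addition and has $0$ in its closure. So the claim gives $O\subseteq\cl C$, and hence $K\subseteq\cl C$. Conversely, every point of $F$ with $q<0$ is a limit of points of $O$. Thus every $O_j$ lies in the convex cone $\cl K$, and $C\subseteq\cl K$.

The convex sets $C$ and $K$ therefore have the same closure. The set $C$ is relatively open, being a sum of relatively open convex sets \cite[Corollary 6.6.2]{Rockafellar}. A relatively open convex set is the relative interior of its closure \cite[Theorem 6.3]{Rockafellar}, so $C=K$.
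\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:1}}

\begin{proof}
The set $K$ in \eqref{eq:K} is SOCr by Lemma~\ref{lem:case1} if $\nu(F)\le1$. If $\nu(F)\ge2$, it is either empty or SOCr by Lemma~\ref{lem:case2} and Observation~\ref{obs:basic}. By Section~\ref{sec:red}, $\conv(S)$ is SOCr. By Observation~\ref{obs:union}, so is its closure.
\end{proof}

\section{Proofs of Theorems~\ref{thm:2} and~\ref{thm:3}}\label{sec:thm23}

\subsection{A sufficient condition for a set not to be SOCr}

Every SOCr set can be written as
\begin{equation}\label{eq:lift}
C=\{x\mid \exists y:\ A_i(1,x,y)\succeq0\ \text{ for all } i\in[r]\},
\end{equation}
where the $A_i$ are linear maps into the symmetric $2\times2$ matrices \cite[Example 1.5]{ScheidererPlane}. As in \cite{Fawzi,Averkov}, we apply a pigeonhole argument to these small blocks. We then combine it with a limiting argument.

\begin{lemma}\label{lem:obstruction}
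Let $C$ be a convex set and let $z^1,z^2,\dots$ be distinct points of $C$. Let $\ell_1,\ell_2,\dots$ be affine functions with $\ell_k(z^k)=0$ and $\ell_k>0$ on $C\setminus\{z^k\}$. If
\begin{equation}\label{eq:limit}
\lim_{j\to\infty}\frac{\ell_k(z^j)}{1+\|z^j\|}=0\qquad\text{for every }k,
\end{equation}
then $C$ is not SOCr.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:lift} holds. Write $\xi=(t,x,y)$, and put
\[
D=\{\xi\mid t=1,\ A_i(\xi)\succeq0\text{ for all }i\},\qquad D_j=\{\xi\in D\mid x=z^j\}.
\]
Choose $\xi^j\in\ri D_j$ and let $N_i^j=\ker A_i(\xi^j)$. For $u\in N_i^j$, the linear function $\xi\mapsto u^\top A_i(\xi)u$ is nonnegative on $D_j$ and vanishes at $\xi^j$. It therefore vanishes on all of $D_j$. Since the matrices are positive semidefinite,
\begin{equation}\label{eq:kernel}
A_i(\xi)\text{ vanishes on }N_i^j\qquad\text{for all }\xi\in D_j.
\end{equation}

The hypotheses pass to subsequences. So we may assume, for each $i$, that the subspaces $N_i^1,N_i^2,\dots$ of $\R^2$ are either all equal or pairwise distinct lines. Let $J$ be the set of indices $i$ of the second kind. Define
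\[
L=\spn\{\xi^1,\xi^2,\dots\},\qquad \Phi(\xi)=\big(t,\,x,\,(A_i(\xi))_{i\in J}\big).
\]
We use the norm $\|\Phi(\xi)\|=|t|+\|x\|+\sum_{i\in J}\|A_i(\xi)\|$, so that $\|\Phi(\xi^j)\|\ge1+\|z^j\|$.

The unit vectors $\Phi(\xi^j)/\|\Phi(\xi^j)\|$ have an accumulation point in the linear space $\Phi(L)$. Write it as $\Phi(\delta)$ with $\delta=(\delta_t,\delta_x,\delta_y)\in L$. Then $\Phi(\delta)\ne0$, $\delta_t\ge0$, and $A_i(\delta)\succeq0$ for $i\in J$. Let $\hat\ell_k$ be the linear function with $\hat\ell_k(1,x)=\ell_k(x)$. By \eqref{eq:limit}, $\hat\ell_k(\delta_t,\delta_x)=0$ for every $k$.

Fix $k$. If $i\notin J$, then every $A_i(\xi^j)$ vanishes on $N_i^k$, and so does $A_i(\delta)$ because $\delta\in L$. The matrix $A_i(\xi^k)$ is positive definite on $(N_i^k)^\perp$. Hence $A_i(\xi^k+\varepsilon\delta)\succeq0$ for small $\varepsilon>0$. For $i\in J$ the same holds because $A_i(\delta)\succeq0$. Therefore
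\[
\xi':=\frac{\xi^k+\varepsilon\delta}{1+\varepsilon\delta_t}\in D.
\]
The $x$-part of $\xi'$ is a point of $C$ at which $\ell_k$ vanishes, so $\xi'\in D_k$. It follows that $\delta_x=\delta_tz^k$. By \eqref{eq:kernel}, it also follows that $A_i(\delta)$ vanishes on $N_i^k$ for every $i$.

Now take $k=1$ and $k=2$. Since $z^1\ne z^2$, we get $\delta_t=0$ and $\delta_x=0$. For $i\in J$ we have $N_i^1+N_i^2=\R^2$, so $A_i(\delta)=0$. Thus $\Phi(\delta)=0$, a contradiction.
\end{proof}

For example, the convex hull of $\{x\in\R^3\mid x_2=x_1^2,\ x_3=x_1x_2\}$ is not SOCr. Take $z^j=(j,j^2,j^3)$ and $\ell_k(x)=x_2-2kx_1+k^2$.

\subsection{Reduction to a half-open arc}

Call $Y\subseteq\R^m$ \emph{twisted} if, near one of its points, it coincides with a regular real-analytic arc, no subarc of which lies in a hyperplane.

\begin{lemma}\label{lem:arc}
If $m\ge3$ and $Y\subseteq\R^m$ is twisted, then there is a bounded cell $U$ such that $\conv(Y\cap U)$ is not SOCr.
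\end{lemma}
\begin{proof}
After shrinking the arc and choosing linear coordinates, we may parametrize it as $\gamma(t)=(t,\gamma_2(t),\dots,\gamma_m(t))$. The analytic functions $1,t,\gamma_2,\gamma_3$ are linearly independent, so their Wronskian is not identically zero. After a translation, we may assume that it is nonzero at $t=0$ and that $\gamma(0)=0$.

Choose $\rho>0$ such that $Y\cap[-\rho,\rho]^m$ is contained in the arc. For all small $\varepsilon>0$, the cell
\[
U=(0,\varepsilon]\times[-\rho,\rho]^{m-1}
\]
then satisfies $Y\cap U=\gamma((0,\varepsilon])$.

If $\varepsilon$ is small, no nonzero linear combination $\varphi$ of $1,t,\gamma_2,\gamma_3$ has four zeros in $[0,\varepsilon]$, counted with multiplicity. Indeed, by Rolle's theorem each of $\varphi,\varphi',\varphi'',\varphi'''$ would then have a zero in $[0,\varepsilon]$. Normalizing the coefficients and letting $\varepsilon\to0$, we would obtain a nonzero combination vanishing to order four at $0$. This is impossible since the Wronskian is nonzero there.

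Fix such an $\varepsilon$, and put $a_k=\varepsilon/(k+1)$ and $z^k=\gamma(a_k)$. Choose a nonzero affine function $\ell_k$ of $x_1,x_2,x_3$ such that $\ell_k\circ\gamma$ has a zero at $0$ and a double zero at $a_k$. This imposes three linear conditions on four coefficients. There are no further zeros in $[0,\varepsilon]$, even counting multiplicity. So, after a change of sign, $\ell_k\circ\gamma>0$ on $(0,\varepsilon]\setminus\{a_k\}$.

Hence $\ell_k$ is positive on $\conv(Y\cap U)$ except at $z^k$, where it vanishes. Also $\ell_k(z^j)\to\ell_k(\gamma(0))=0$ as $j\to\infty$. Apply Lemma~\ref{lem:obstruction}.
\end{proof}

To find twisted sections, we use a classical form of Bertini's theorem \cite[Proposition 18.10]{Harris}. Let $Z$ be an irreducible complex projective variety of dimension at least two that lies in no hyperplane. Then, for all hyperplanes $H$ in a nonempty Zariski open set, $Z\cap H$ is irreducible and lies in no hyperplane of $H$.

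\begin{lemma}\label{lem:section}
Let $Z\subseteq\C^m$ be an irreducible variety of dimension $d\ge1$ that is defined by real polynomials and lies in no hyperplane. Let $O\subseteq\R^m$ be an open set containing a smooth point of $Z$. Then there is an affine subspace $L\subseteq\R^m$ of dimension $m-d+1$ such that $Z\cap O\cap L$ is twisted as a subset of $L$.
\end{lemma}
\begin{proof}
By the implicit function theorem, near a smooth real point the real points of $Z$ form a real-analytic manifold of dimension $d$. If $d=1$, every subarc is infinite and hence Zariski dense in $Z$. So $L=\R^m$ works.

Let $d\ge2$. The real hyperplanes that meet $Z$ transversally at some smooth point in $O$ form a nonempty open set in the usual topology. This set is Zariski dense among complex hyperplanes. So it contains a hyperplane $H$ to which Bertini's theorem applies for the projective closure of $Z$. The section of $Z$ by the complexification of $H$ is irreducible, has dimension $d-1$, is defined by real polynomials, and lies in no hyperplane of $H$. It has a smooth point in $O\cap H$, namely a point of transversal intersection. Apply induction inside $H$.
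\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

\begin{proof}
Theorem~\ref{thm:1} and Observation~\ref{obs:union} show that (c) implies (a). Clearly (a) implies (b). Assume (b).

Let $Z_1,\dots,Z_r$ be the irreducible components of the Zariski closure of $X$ in $\C^n$, and put $X_j=Z_j\cap\R^n$. Then $X=\bigcup_jX_j$, and $X_j$ is Zariski dense in $Z_j$. In particular $Z_j$ is defined by real polynomials. Let $H_j\subseteq\R^n$ be the affine hull of $X_j$. Its complexification is the affine hull of $Z_j$.

Suppose that $\dim H_j\ge\dim Z_j+2$ for some $j$. Then $Z_j$ is not a point. By density, some point of $X_j$ is smooth on $Z_j$ and lies on no other component. Let $O$ be a neighborhood of this point that misses the other components. Lemma~\ref{lem:section}, applied inside $H_j$, gives an affine subspace $L$ of dimension at least three in which $X\cap L$ is twisted. A bounded cell of $L$ is a bounded cell of $\R^n$, so Lemma~\ref{lem:arc} contradicts (b).

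Hence $\dim H_j\le\dim Z_j+1$ for all $j$. If all the equations defining $X$ vanish on $H_j$, then $X_j\subseteq H_j\subseteq X$, and we may use $H_j$ in place of $X_j$. Otherwise some defining equation $f$ is not identically zero on $H_j$. Then $Z_j$ is a hypersurface in its affine hull, defined there by an irreducible real polynomial $p$ that divides the restriction of $f$. So $\deg p\le2$ and $X_j=\{x\in H_j\mid p(x)=0\}$. This proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}

\begin{proof}
The vectors $(x^\top Q_1x,\,x^\top Q_2x)$ span $\R^2$. So there is a plane $\Pi\subseteq\R^n$ through the origin on which the two forms remain linearly independent.

Some linear combination of the two restrictions is indefinite. Otherwise the nonzero combinations, which form a connected set, would split into two disjoint nonempty relatively closed sets: the positive and the negative semidefinite ones.

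In suitable coordinates $(u,w)$ on $\Pi$, this indefinite combination equals $uw$. After exchanging $u$ and $w$ if necessary, a second combination equals $u^2+\beta w^2$ for some $\beta\in\R$. Let $y_1',y_2'$ be the corresponding combinations of $y_1,y_2$, and put
\[
P=\{(x,y)\mid x\in\Pi,\ u\ge0,\ y_1'=1\}.
\]
In the coordinates $(u,w,y_2')$, the set in the theorem is
\[
\{(u,\ 1/u,\ u^2+\beta/u^2)\mid u>0\}.
\]
Let $z^j$ be its point with $u=j$, and let $\ell_k=u+k^2w-2k$. On the curve, $\ell_k=(u-k)^2/u$. So $\ell_k$ is positive on the convex hull except at $z^k$, where it vanishes. As $j\to\infty$ we have $\ell_k(z^j)=O(j)$, whereas $\|z^j\|\ge j^2-|\beta|$. Apply Lemma~\ref{lem:obstruction}.
\end{proof}

\section{Proof of Theorem~\ref{thm:4}}\label{sec:thm4}

Write $f=(f_1,f_2)$, and let $q=(q_1,q_2)$ be its quadratic part. For a face $F$ of $P$, let $V_F$ be the linear space parallel to $F$. We split the multipliers $\lambda\in\R^2$ into finitely many cones and run a recursion over faces for each cone. Polyhedral sets of multipliers are used in a related way in \cite{WangKK}.

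\begin{lemma}\label{lem:cones}
The plane is covered by finitely many cones $\Lambda$, each generated by two linearly independent vectors, such that for every $\Lambda$ and every face $F$ one of the following holds.
\begin{enumerate}
\item[(i)] For every $\lambda\in\Lambda$, the form $\lambda^\top q$ is positive semidefinite on $V_F$.
\item[(ii)] There is $v\in V_F\setminus\{0\}$ with $\lambda^\top q(v)\le0$ for every $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Vertices satisfy (i), so let $\dim F\ge1$. We first find a finite set $W_F\subseteq V_F\setminus\{0\}$ with the following property: if $\lambda^\top q(v)>0$ for all $v\in W_F$, then $\lambda^\top q$ is positive semidefinite on $V_F$.

Let $Y\subseteq\R^2$ be the image under $q$ of the unit sphere of $V_F$. If $0\in\conv(Y)$, choose $W_F$ with $0\in\conv(q(W_F))$. The property then holds vacuously. Otherwise the compact set $Y$ lies in an open half-plane bounded by a line through $0$. Its points of smallest and largest argument generate a cone containing $Y$, and we let $W_F$ consist of one preimage of each.

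Now choose the cones so that, for all $F$ and all $v\in W_F$, the linear function $\lambda\mapsto\lambda^\top q(v)$ does not take both signs on any one cone. If (ii) fails for $\Lambda$ and $F$, then these functions, for $v\in W_F$, are all positive on the interior of $\Lambda$. So (i) holds on the interior of $\Lambda$, and by continuity on all of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Fix a cone $\Lambda$ from Lemma~\ref{lem:cones}, with generators $\lambda^1,\lambda^2$. For each face $F$ put
\[
E_F^\Lambda=\{(x,y)\mid x\in F,\ (\lambda^s)^\top(y-f(x))\ge0\text{ for }s=1,2\}.
\]
If $F$ satisfies (i), both constraints are convex quadratic on the affine hull of $F$, so $E_F^\Lambda$ is SOCr.

Suppose that $F$ satisfies (ii), and let $(x,y)\in E_F^\Lambda$ with $x\in\ri F$. The line through $x$ in direction $v$ meets the relative boundary of $F$ in points $x^+,x^-$, with $x=\theta x^++(1-\theta)x^-$ for some $\theta\in(0,1)$. Put
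\[
e=y-\theta f(x^+)-(1-\theta)f(x^-).
\]
Both functions $(\lambda^s)^\top f$ are concave along this line, so $(\lambda^s)^\top e\ge0$. Thus the points $(x^\pm,f(x^\pm)+e)$ belong to sets $E_G^\Lambda$ for proper faces $G$ of $F$, and $(x,y)$ is a convex combination of them.

By induction on the dimension, $\conv(E_P^\Lambda)$ is the convex hull of the union of the sets $E_F^\Lambda$ over the faces satisfying (i). By Observation~\ref{obs:union}, it is SOCr.

Let $K$ be the compact convex hull in the theorem. Clearly $K\subseteq\bigcap_\Lambda\conv(E_P^\Lambda)$. If $(\bar x,\bar y)\notin K$, then some inequality $c^\top x+\lambda^\top y\ge b$ holds on $K$ and fails at $(\bar x,\bar y)$. For a cone $\Lambda$ containing $\lambda$, this inequality also holds on $E_P^\Lambda$. Hence $K=\bigcap_\Lambda\conv(E_P^\Lambda)$, which is SOCr by Observation~\ref{obs:basic}.
\end{proof}

\begin{thebibliography}{99}

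\bibitem{Averkov} G. Averkov. Optimal size of linear matrix inequalities in semidefinite approaches to polynomial optimization. \emph{SIAM J. Appl. Algebra Geom.} 3 (2019).

\bibitem{BurerKK} S. Burer and F. K{\i}l{\i}n\c{c}-Karzan. How to convexify the intersection of a second order cone and a nonconvex quadratic. \emph{Math. Program.} 162 (2017).

\bibitem{DeyKhajavirad} S. S. Dey and A. Khajavirad. A second-order cone representable class of nonconvex quadratic programs. arXiv:2508.18435.

\bibitem{DeyKocukSantana} S. S. Dey, B. Kocuk and A. Santana. A study of rank-one sets with linear side constraints and application to the pooling problem. arXiv:1902.00739.

\bibitem{DeyMunozSerrano} S. S. Dey, G. Mu\~noz and F. Serrano. On obtaining the convex hull of quadratic inequalities via aggregations. \emph{SIAM J. Optim.} 32 (2022).

\bibitem{DeySantanaWang} S. S. Dey, A. Santana and Y. Wang. New SOCP relaxation and branching rule for bipartite bilinear programs. \emph{Optim. Eng.} 20 (2019).

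\bibitem{Fawzi} H. Fawzi. On representing the positive semidefinite cone using the second-order cone. \emph{Math. Program.} 175 (2019).

\bibitem{Harris} J. Harris. \emph{Algebraic Geometry: A First Course}. Springer, 1992.

\bibitem{ModaresiVielma} S. Modaresi and J. P. Vielma. Convex hull of two quadratic or a conic quadratic and a quadratic inequality. \emph{Math. Program.} 164 (2017).

\bibitem{NetzerSinn} T. Netzer and R. Sinn. A note on the convex hull of finitely many projections of spectrahedra. arXiv:0908.3386.

\bibitem{Rockafellar} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{SantanaDey} A. Santana and S. S. Dey. The convex hull of a quadratic constraint over a polytope. \emph{SIAM J. Optim.} 30 (2020). arXiv:1812.10160.

\bibitem{ScheidererPlane} C. Scheiderer. Second-order cone representation for convex sets in the plane. \emph{SIAM J. Appl. Algebra Geom.} 5 (2021). arXiv:2004.04196.

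\bibitem{ScheidererCurves} C. Scheiderer. Convex hulls of curves in $n$-space. arXiv:2410.02359.

\bibitem{TawarmalaniRichard} M. Tawarmalani and J.-P. P. Richard. Decomposition techniques in convexification of inequalities. Technical report, 2013.

\bibitem{WangKK} A. L. Wang and F. K{\i}l{\i}n\c{c}-Karzan. On convex hulls of epigraphs of QCQPs. arXiv:2002.01566.

\bibitem{Yildiran} U. Y{\i}ld{\i}ran. Convex hull of two quadratic constraints is an LMI set. \emph{IMA J. Math. Control Inform.} 26 (2009).

\bibitem{ZhangOuyangYang} Y. Zhang, Y. Ouyang and B. Yang. Nonnegative quadratics over a quadrant with a bilinear constraint. arXiv:2608.16836.

\end{thebibliography}
\end{document}
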